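\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}
\begin{center}\large\bf
Existence and non-existence of large shrinkers for degenerate compressible Navier-Stokes equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{{\it Mathematics Subject Classification}: 35C06, 35B44, 76N10.

{\it Keywords}: Compressible Navier-Stokes equations; backward self-similar solutions; vacuum; blow-up.}

\vskip5mm

\begin{center}
\begin{minipage}{125mm}
\footnotesize
{\sc Abstract. }
Germain, Iwabuchi and L\'eger ruled out small cavitating shrinkers for a heat conducting gas whose viscosity is a power of the density. We treat large ones. If the bulk viscosity is positive, no shrinker of any size has an isolated vacuum. If it is large compared to the shear viscosity, shrinkers do exist in every dimension $d\ge3$: a ball of vacuum collapses, and the velocity and temperature blow up while the density stays bounded. For all admissible viscosities, we reduce the known smallness assumptions to one bound on the velocity.
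\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
\subsection{The equations}
Let $d\ge3$. The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat conducting ideal gas in $\mathbb R^d$ obey
\begin{equation}\label{cNS}\tag{cNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(R\rho\theta)=\dv\mathbb S,\\
\partial_t(\rho E)+\dv\big((\rho E+R\rho\theta)u\big)-\kappa\Delta\theta=\dv(\mathbb Su),
\end{cases}
\end{equation}
where
\[
E=\tfrac12|u|^2+C_V\theta,\qquad
\mathbb S=\rho^\alpha\big(\lambda_0\dv u\ {\rm Id}+\mu_0(\nabla u+\nabla u^T)\big).
\]
Throughout, $C_V,R,\kappa$ are positive constants and
\[
0<\alpha\le1,\qquad \mu_0>0,\qquad b:=2\mu_0+d\lambda_0\ge0 .
\]
The number $b$ measures the bulk viscosity.

The map $(\rho,u,\theta)\mapsto(\rho,Lu,L^2\theta)(L^2t,Lx)$ preserves \eqref{cNS}. A radial blow-up at time $T$ that respects this scaling has the form
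\begin{equation}\label{ansatz}
\rho=P(r),\qquad u=\frac{U(r)}{\sqrt{T-t}}\frac{x}{|x|},\qquad \theta=\frac{\Theta(r)}{T-t},\qquad r=\frac{|x|}{\sqrt{T-t}} .
\end{equation}
We call $(P,U,\Theta)$ a \emph{shrinker} if
\begin{itemize}
\item $P\ge0$ is continuous on $[0,\infty)$ and not identically zero;
\item $U$ and $\Theta$ are locally Lipschitz on $[0,\infty)$, with $U(0)=0$ and $\Theta\ge0$;
\item \eqref{ansatz} solves \eqref{cNS} in the sense of distributions for $t<T$.
\end{itemize}
A shrinker is \emph{cavitating} if $P(0)=0$, and \emph{trivial} if $U\equiv\Theta\equiv0$ and $P$ is constant. Its vacuum set is always empty, the origin, or a closed ball (Lemma \ref{l:mass}).

\subsection{Background}
\subsubsection{Self-similar solutions}
For incompressible fluids, Leray's backward self-similar solutions were excluded by Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS} and by Tsai \cite{Tsai}. For \eqref{cNS} with constant viscosity ($\alpha=0$), Germain and Iwabuchi \cite{GI} constructed forward self-similar solutions. In the same setting Germain, Iwabuchi and L\'eger \cite{GIL2} excluded shrinkers that are small or have finite energy. From numerical evidence they conjectured that there are none at all.

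The closest work to ours is their paper \cite{GIL} on the degenerate case. Theorem 3.1 there assumes $0<\alpha<1$, $\lambda_0>0$, $C_V\le\kappa/(2\mu_0+\lambda_0)$, and quantitative conditions on $P$ which presuppose that $P>0$ for $r>0$. It states that a shrinker is trivial if
\begin{equation}\label{GIL}
\sup_{r>0}\Big(\langle r\rangle^2\Theta+P^{1-\alpha}+\Big|\frac U{r\Theta}\Big|\Big)+\sup_{r>\varepsilon}\Big|\frac{U'}{r\Theta'}\Big|
\end{equation}
is below a constant depending on the coefficients and on the conditions on $P$. No regularity class is fixed in \cite{GIL}. In \cite{GIL2}, $U'$ and $\Theta'$ are assumed bounded, as they are locally here.

\subsubsection{Implosions and collapsing cavities}
Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} obtained blow-up for the isentropic Navier-Stokes equations from self-similar solutions of the Euler equations. Chen, Liu and Zhu \cite{CLZ} did so for degenerate viscosities, and Gu and Huang \cite{GH} for the full system with constant coefficients. In these solutions the density is unbounded and dissipation is of lower order, so they are not of the form \eqref{ansatz}. For inviscid collapsing cavities see \cite{JT}. For the disappearance of vacuum in finite time in degenerate barotropic flows see \cite{LLX,LL}.

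The collapse of an empty cavity in an incompressible liquid goes back to Rayleigh \cite{Ray}. For a viscous liquid in $\mathbb R^3$, Zababakhin \cite{Z} found a threshold between collapse in finite and in infinite time. At the threshold the radius behaves like $4\sqrt{\mu(T-t)/\rho}$, where $\mu$ is the viscosity. This law has the scaling of \eqref{ansatz}, and it is the model for our construction.

\subsection{Results}
One would like to know whether the theorem of \cite{GIL} holds without smallness. The answer depends on the shape of the vacuum. The statements below are simplified; the full ones are in Sections \ref{s:ex} and \ref{s:non}.

First, shrinkers exist.

\begin{thm}\label{t1}
If $\lambda_0/\mu_0$ exceeds a constant depending only on $d$, then for all $\alpha,C_V,R,\kappa$ there is a one-parameter family of cavitating shrinkers. Their density vanishes exactly on a ball, and as $r\to\infty$,
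\[
P\to P_\infty>0,\qquad U=O(r^{-1}),\qquad \Theta=O(r^{-2}).
\]
\end{thm}

Thus the analogue for degenerate viscosity of the conjecture in \cite{GIL2} is false. We know of no earlier example of blow-up of the form \eqref{ansatz}.

Second, for the cavitating solutions covered by \cite[Theorem 3.1]{GIL}, non-existence needs no smallness and no assumption at infinity.

\begin{thm}\label{t2}
If $2\mu_0+d\lambda_0>0$, there is no shrinker whose density vanishes at the origin and nowhere else.
\end{thm}

Third, for all admissible viscosities, with or without vacuum, one condition replaces \eqref{GIL}.

\begin{thm}\label{t3}
There is $c_d>0$, depending only on $d$, such that a shrinker is trivial if $U,\Theta\to0$ at infinity and $\sup|U|/r\le c_d\min(1,C_V/R)$.
\end{thm}

Smallness of \eqref{GIL} implies these hypotheses. By Theorem \ref{t1}, the bound on $U/r$ cannot be dropped.

We do not obtain a full classification. Large shrinkers may still exist with $P(0)>0$, with an isolated vacuum when $b=0$ and $\alpha<1$, or with a ball of vacuum for moderate $\lambda_0/\mu_0$. Theorem \ref{t:gap}(ii) gives a partial result for $b=0$. The conjecture of \cite{GIL2} itself, which concerns $\alpha=0$, is not decided here.

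\section{Existence of shrinkers}\label{s:ex}
We use the notation
\begin{gather*}
V=\frac r2+U,\quad w=\frac Ur,\quad D=U'+(d-1)w=rw'+dw,\quad h=P^\alpha,\\
e=\frac{U^2}2+C_V\Theta,\quad \nu=2\mu_0+\lambda_0,\quad g=2(d-1)\mu_0 ,
\end{gather*}
so that $d\nu=b+g$. The radial viscous stress is $h(\nu D-gw)$, and it exceeds the tangential one by $2\mu_0hrw'$. With
\[
\Pi=RP\Theta-h(\nu D-gw),
\]
the system \eqref{cNS} for \eqref{ansatz} becomes
\begin{equation}\label{cons}
\begin{cases}
(r^{d-1}PV)'=\frac d2r^{d-1}P,\\[1mm]
(\Pi+PVU)'=ghw'-(d-1)PU^2/r,\\[1mm]
\big(r^{d-1}(PVe+\Pi U-\kappa\Theta')\big)'=\big(\frac d2-1\big)r^{d-1}Pe,
\end{cases}
\end{equation}
in the sense of distributions on $(0,\infty)$. The origin imposes no further condition, since all fluxes are locally bounded. For classical solutions with $P>0$, \eqref{cons} is equivalent to
\begin{equation}\label{ode}
\begin{cases}
VP'=-PD,\\[1mm]
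\nu(hD)'-gh'w-(RP\Theta)'=P\big(VU'+\frac12U\big),\\[1mm]
\kappa\Delta\Theta=C_VP(V\Theta'+\Theta)+RP\Theta D-\frac hd\big(bD^2+g(D-dw)^2\big),
\end{cases}
\end{equation}
where $\Delta=\partial_r^2+\frac{d-1}r\partial_r$.

\begin{thm}\label{t:ex}
For every $d\ge3$ there is $\Lambda>0$ with the following property. Let $\lambda_0\ge\Lambda\mu_0$, $0<\alpha\le1$ and $C_V,R,\kappa>0$. Then for every sufficiently small $P_\infty>0$ there are $r_0>0$ and a shrinker with $U,\Theta\in C^1([0,\infty))$ such that
\[
P=0\ \text{on }[0,r_0],\qquad 0<P\le2P_\infty\ \text{on }(r_0,\infty),\qquad U(r_0)=-\frac{r_0}2,\qquad\Theta>0 .
\]
As $r\to\infty$,
\[
P=P_\infty+O(r^{-2}),\qquad U=O(r^{-1}),\qquad\Theta=O(r^{-2}).
\]
Moreover $r_0^2=8(d-1)\mu_0P_\infty^{\alpha-1}\big(1+O((\mu_0/\lambda_0)^{1/3})\big)$.
\end{thm}

\begin{rem}
For these solutions $\|u(t)\|_\infty\simeq(T-t)^{-1/2}$ and $\|\theta(t)\|_\infty\simeq(T-t)^{-1}$, while $\rho$ is uniformly as small as we wish. The blow-up comes from the motion of the gas, since $U(r_0)\ne0$ and $\Theta>0$ outside the vacuum. Inside the vacuum, the velocity does not enter the equations.
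\end{rem}

\begin{rem}
A large bulk viscosity makes a gas nearly incompressible, an effect used by Danchin and Mucha \cite{DM} to prove global existence. Here the viscosity vanishes in the cavity, so it does not resist the collapse. For $d=3$, the leading term of $r_0$ is the one in Zababakhin's law.
\end{rem}

The proof is a fixed point argument for $D$ and $r_0$. The equation for $U$ has a mode that grows like a Gaussian, and $r_0$ is chosen to cancel it.

\subsection{Integro-differential formulation}
Set
\[
\varepsilon=\frac g\nu,\qquad\delta=\varepsilon^{1/3},\qquad\chi=\frac{C_V}R,\qquad\eta=\frac{RgP_\infty^\alpha}\kappa .
\]
We take $\varepsilon$ small in terms of $d$, which fixes $\Lambda$. We then take $\eta$ small in terms of $d,\varepsilon,\chi$, which restricts $P_\infty$. Implicit constants depend only on $d$.

Write $r_0^2=\tau gP_\infty^{\alpha-1}$ with $\tau$ unknown. We look for profiles
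\[
P_\infty P(r/r_0),\qquad r_0U(r/r_0),\qquad R^{-1}\nu P_\infty^{\alpha-1}\Theta(r/r_0).
\]
In the rest of this section, $P,U,\Theta$ and $V,w,D,h$ refer to the rescaled functions on $r>1$. We require $V$, the stress and the heat flux to vanish at $r=1$.

The definition of $D$ and the mass equation give
\begin{equation}\label{UP}
U=r^{1-d}\Big(-\frac12+\int_1^rDs^{d-1}ds\Big),\qquad P=\exp\int_r^\infty\frac DV\,ds .
\end{equation}
The second equation of \eqref{cons}, integrated from the cavity wall, reads
\begin{equation}\label{mom}
hD-\varepsilon\tau PVU=P\Theta+\varepsilon K_1+\varepsilon\tau K_2,
\end{equation}
where
\[
K_1=hw-\int_1^rhw'\,ds,\qquad K_2=(d-1)\int_1^r\frac{PU^2}s\,ds .
\]
The third equation of \eqref{ode} becomes
\begin{equation}\label{heat}
\mathcal L\Theta:=-\Delta\Theta+\tau\eta P\big(\chi(V\Theta'+\Theta)+D\Theta\big)=\tau\eta\Phi,\qquad\Theta'(1)=0,
\end{equation}
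with $\Phi=h\big((1-\frac\varepsilon d)D^2+\frac\varepsilon d(D-dw)^2\big)$.

Give $C((1,\infty))$ the topology of locally uniform convergence, and consider the closed convex set
\[
\mathcal K=\big\{(D,\tau)\in C((1,\infty))\times[3,5]:\ |D|\le\delta r^{-2},\ \ D\le0\text{ on }(1,1+\delta]\big\}.
\]
For $(D,\tau)\in\mathcal K$, define $U$ and $P$ by \eqref{UP}.

\begin{lem}\label{l:basic}
For $(D,\tau)\in\mathcal K$:
\begin{enumerate}
\item[(a)] $|U+\frac12r^{1-d}|\le\delta/r$, $V\simeq r-1$, $|w'|\lesssim r^{-3}$ and $0\le\Phi\lesssim r^{-4}$.
\item[(b)] $0<P\le2$ everywhere, $P\ge\frac12$ on $[1+\delta,\infty)$, and $|\log P|\lesssim\delta r^{-2}$ on $[2,\infty)$.
\item[(c)] $|K_1/h+\frac12|+K_2/h\lesssim r-1$ on $(1,2]$.
\item[(d)] $K_i=K_i(\infty)+O(r^{-2})$ on $[2,\infty)$, with $K_1(\infty)=-\frac12+O(\delta)$ and $K_2(\infty)=\frac18+O(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
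The bounds on $U,V,w'$ follow from \eqref{UP}, from $V=r^{1-d}\int_1^r(\frac d2+D)s^{d-1}ds$, and from $rw'=D-dw$. Hence
\begin{equation}\label{logP}
|\log P(r)|\lesssim\delta\int_r^\infty\frac{ds}{s^2(s-1)} .
\end{equation}
For $r\ge1+\delta$ this is $O(\delta\log\frac1\delta)$, and $P$ is nondecreasing on $(1,1+\delta]$. This gives (b), and then the bound on $\Phi$.

It also gives $P\le2h$, and $h(s)\le4h(r)$ for $s\le r$. Since $w(1)=-\frac12$, (c) follows.

The tails in (d) are controlled by (a) and (b). By \eqref{logP}, replacing $P$ and $h$ by $1$, and $U^2$ by $\frac14r^{2-2d}$, changes the limits by $O(\delta)$. Finally $\int_1^\infty w'=\frac12$ and $\frac{d-1}4\int_1^\infty s^{1-2d}ds=\frac18$.
\end{proof}

\subsection{The temperature}
\begin{lem}\label{l:temp}
If $\eta$ is small enough, then for every $(D,\tau)\in\mathcal K$ the problem \eqref{heat} has a unique solution that is $O(r^{-2})$ at infinity. It satisfies $0<\Theta\le\frac\varepsilon{16}r^{-2}$.
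\end{lem}

\begin{proof}
Let $\Psi>0$ satisfy $r\Psi'=-\beta\Psi$, where $\beta(r)\in[\frac12,2]$ is nondecreasing. Then
\begin{align*}
\frac{r^2\mathcal L\Psi}\Psi&=\beta(d-2-\beta)+r\beta'+\tau\eta P\Big(\chi r^2\Big(1-\frac\beta2\Big)-\chi\beta rU+r^2D\Big)\\
&\ge\beta(1-\beta)+\tau\eta\chi Pr^2\Big(1-\frac\beta2\Big)-C\eta(1+\chi).
\end{align*}
We choose
\[
\Psi=r^{-1/2}(\ell+r)^{-3/2},\qquad\ell^2=\frac{240}{\tau\eta\chi},\qquad\beta=\frac12+\frac{3r}{2(\ell+r)},
\]
and we may assume $\ell\ge10$. For $r\le\ell/5$ we have $\beta\le\frac34$, so $\beta(1-\beta)\ge\frac3{16}$. For $r\ge\ell/5$ we have $\beta(1-\beta)\ge-2$, while the next term is at least $\tau\eta\chi\ell^2/80=3$. Therefore, for small $\eta$,
\[
\mathcal L\Psi\ge\frac\Psi{8r^2}\gtrsim\ell^{-3/2}r^{-4},\qquad\Psi'(1)<0 .
\]

This gives a comparison principle on $[1,n]$: if $\mathcal Lv\ge0$, $v'(1)\le0$ and $v(n)\ge0$, then $v\ge0$. Otherwise $v+t\Psi$ would have minimum zero for some $t>0$. This cannot happen at $n$, nor at an interior point since $\mathcal L(v+t\Psi)>0$, nor at $1$ since $(v+t\Psi)'(1)<0$.

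The linear problem \eqref{heat} on $[1,n]$ with $\Theta(n)=0$ is thus uniquely solvable. Its solution increases with $n$ and satisfies
\[
0\le\Theta\lesssim\eta\ell^{3/2}\Psi\lesssim\chi^{-3/4}\eta^{1/4}r^{-2}.
\]
Letting $n\to\infty$ gives a solution with the stated upper bound. Since $D-dw>0$ near $r=1$, we have $\Phi\not\equiv0$. The strong maximum principle and Hopf's lemma then give $\Theta>0$ on $[1,\infty)$.

The choice $\beta=\frac12$ shows that $\mathcal L(r^{-1/2})>0$. Comparing the difference of two solutions with arbitrarily small multiples of $r^{-1/2}$ gives uniqueness.
\end{proof}

\subsection{The velocity}
Let $(D,\tau)\in\mathcal K$, and let $\Theta$ be given by Lemma \ref{l:temp}. We solve a linear version of \eqref{mom} by an integrating factor, as is done for forward solutions in \cite{GI}. Set
\[
\phi=\varepsilon\tau P^{1-\alpha}V,\qquad W=\int_1^r\phi\,ds,\qquad f=P^{1-\alpha}\Theta+\varepsilon\,\frac{K_1+\hat\tau K_2}h,
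\]
where the number $\hat\tau$ is defined by
\begin{equation}\label{solv}
\int_1^\infty fs^{d-1}e^{-W}ds=\frac12 .
\end{equation}
This is a linear equation for $\hat\tau$ with a positive coefficient. Then define
\begin{equation}\label{Uhat}
\begin{split}
\widehat U&=r^{1-d}e^{W}\Big(-\frac12+\int_1^rfs^{d-1}e^{-W}ds\Big)\\
&=-r^{1-d}\int_r^\infty fs^{d-1}e^{W(r)-W(s)}ds ,
\end{split}
\end{equation}
so that $\widehat U(1)=-\frac12$ and
\begin{equation}\label{Dhat}
\widehat D:=\widehat U'+\frac{d-1}r\widehat U=f+\phi\widehat U .
\end{equation}

\begin{lem}\label{l:vel}
We have $\hat\tau=4+O(\delta)$, $|\widehat D|\lesssim\varepsilon^{1/2}r^{-2}$, and $\widehat D\le-\varepsilon/4$ on $(1,1+\delta]$. In particular $(\widehat D,\hat\tau)\in\mathcal K$ if $\varepsilon$ is small.
\end{lem}

\begin{proof}
By Lemma \ref{l:basic}, $0\le\phi\lesssim\varepsilon(r-1)$ everywhere, and $\phi\simeq\varepsilon r$ for $r\ge2$. Hence $W\lesssim1$ for $r\le\varepsilon^{-1/2}$, and
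\begin{gather}
I:=\int_2^\infty\frac{s^{d-1}e^{-W}}h\,ds\simeq\varepsilon^{-d/2},\qquad\int_1^\infty s^{d-3}e^{-W}ds\lesssim\varepsilon I,\notag\\
\int_r^\infty s^{d-3}e^{W(r)-W(s)}ds\lesssim\varepsilon^{-1}r^{d-4}\qquad\text{for }r\ge\varepsilon^{-1/2}.\label{tail}
\end{gather}

\noindent\underline{Estimate of $\hat\tau$}.
By Lemma \ref{l:basic}(c),(d) and Lemma \ref{l:temp},
\[
\int_1^\infty\frac{K_i}hs^{d-1}e^{-W}ds=I\big(K_i(\infty)+O(\varepsilon)\big),\qquad
\int_1^\infty P^{1-\alpha}\Theta s^{d-1}e^{-W}ds\lesssim\varepsilon^2I .
\]
Dividing \eqref{solv} by $\varepsilon I$, we find
\[
K_1(\infty)+\hat\tau K_2(\infty)=O(\varepsilon^{d/2-1})+O\big(\varepsilon(1+|\hat\tau|)\big).
\]
Since $d\ge3$, it follows that $\hat\tau=4+O(\delta)$ and that
\[
c_*:=\varepsilon\big(K_1(\infty)+\hat\tau K_2(\infty)\big)=O(\varepsilon^{3/2}).
\]
Consequently
\begin{equation}\label{f}
|f|\lesssim\varepsilon\ \text{ on }(1,2],\qquad f=\frac{c_*}h+O(\varepsilon r^{-2})\ \text{ on }[2,\infty).
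\end{equation}

\noindent\underline{The region $r\le\varepsilon^{-1/2}$}.
Here \eqref{f} gives $|f|\lesssim\varepsilon/r$, and the first formula in \eqref{Uhat} gives $|\widehat U|\lesssim r^{1-d}+\varepsilon$. By \eqref{Dhat},
\[
|\widehat D|\lesssim\frac\varepsilon r+\varepsilon r^{2-d}+\varepsilon^2r\lesssim\frac\varepsilon r\le\varepsilon^{1/2}r^{-2}.
\]
On $(1,2]$, Lemma \ref{l:basic}(c) gives more precisely
\begin{equation}\label{wall}
\widehat D=P^{1-\alpha}\Theta-\frac\varepsilon2+O\big(\varepsilon(r-1)\big).
\end{equation}
As $P^{1-\alpha}\Theta\le\varepsilon/8$, we get $\widehat D\le-\varepsilon/4$ on $(1,1+\delta]$.

\smallskip
\noindent\underline{The region $r\ge\varepsilon^{-1/2}$}.
We use the second formula in \eqref{Uhat}. By \eqref{tail}, the error term in \eqref{f} contributes $O(\varepsilon r^{-2})$ to $\widehat D$.

For the term $c_*/h$, write $e^{-W}/h=-(e^{-W})'/(\varepsilon\tau PV)$ and integrate by parts. The boundary term cancels $c_*/h$ in \eqref{Dhat}, leaving
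\[
-c_*\,\phi\,r^{1-d}\int_r^\infty\Big(\frac{s^{d-1}}{\varepsilon\tau PV}\Big)'e^{W(r)-W(s)}ds .
\]
Here $PV\simeq s$ and $(PV)'=O(1)$, so the derivative is $O(\varepsilon^{-1}s^{d-3})$. By \eqref{tail}, the whole expression is $O(|c_*|\varepsilon^{-1}r^{-2})=O(\varepsilon^{1/2}r^{-2})$.
\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of Theorem \ref{t:ex}]
Consider the map $(D,\tau)\mapsto(\widehat D,\hat\tau)$ from $\mathcal K$ to itself.

On each compact subset of $(1,\infty)$, the functions $U,P,\Theta,K_1,K_2$ are bounded in $C^1$ uniformly over $\mathcal K$, and $h\gtrsim1$. So $\widehat D$ is bounded in $C^1$ there, and the map has relatively compact range.

Suppose that $(D_n,\tau_n)\to(D,\tau)$ in $\mathcal K$. By dominated convergence, $U_n,P_n,K_{i,n}$ converge locally uniformly on $(1,\infty)$. By \eqref{heat}, $\Theta_n$ is bounded in $W^{2,\infty}(1,N)$ for every $N$. Each limit point solves the limiting problem \eqref{heat} and is $O(r^{-2})$, so $\Theta_n\to\Theta$ by uniqueness. Dominated convergence in \eqref{solv} and \eqref{Uhat}, with Lemma \ref{l:basic}(c),(d), shows that the map is continuous.

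The Schauder-Tychonoff theorem now gives a fixed point. There $\widehat U=U$, because the two functions have the same divergence and the same value at $1$. Thus \eqref{Dhat} is \eqref{mom}, and after undoing the scaling we have a classical solution of \eqref{ode} for $r>r_0$.

It remains to cross the wall. Since $D\le-\varepsilon/4$ near $1$ and $V\simeq r-1$, \eqref{UP} gives $P\lesssim(r-1)^{c\varepsilon}$ near $1$ for some $c>0$. By \eqref{wall}, $D$ has a limit at $1$. For $r\le1$ set $P=0$ and $\Theta=\Theta(1)$, and let $U$ be the odd cubic polynomial matching $U(1)$ and $U'(1)$. Then $P$ is continuous and $U,\Theta$ are $C^1$.

Every term of \eqref{cons} vanishes in the cavity. The three fluxes in \eqref{cons} tend to zero at the wall, because $P$, $h$ and $\Theta'$ do. Hence \eqref{cons} holds in the sense of distributions on $(0,\infty)$. The remaining assertions follow from Lemmas \ref{l:basic}, \ref{l:temp} and \ref{l:vel}.
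\end{proof}

\section{Non-existence of shrinkers}\label{s:non}
We return to the unscaled profiles and prove two theorems.

\begin{thm}\label{t:point}
Assume that $b>0$ or $\alpha=1$. If a shrinker satisfies $P>0$ on $(0,\infty)$, then $P(0)>0$.
\end{thm}

\begin{thm}\label{t:gap}
There is $c_d>0$, depending only on $d$, such that a shrinker with $U,\Theta\to0$ at infinity is trivial in each of the following cases:
\begin{enumerate}
\item[(i)] $|U|\le c_d\min(1,C_V/R)\,r$ for all $r$;
\item[(ii)] $b=0$, $R\le c_dC_V$, and $U\le r$ for all $r$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{t:point} is special to backward solutions: \cite{GIL} constructs forward solutions with an isolated vacuum for $\alpha=1$ and $b>0$.
\end{rem}

\begin{rem}
In (ii) the solution need not be small. In particular, all decaying inward flows are excluded when $b=0$ and the adiabatic exponent $1+R/C_V$ is close to $1$.
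\end{rem}

\subsection{Set-up}
Let $m(r)=\int_0^rPs^{d-1}ds$ and $r_0=\max\{r\ge0:m(r)=0\}$.

\begin{lem}\label{l:mass}
Every shrinker satisfies
\begin{equation}\label{mass}
r^{d-1}PV=\frac d2\,m .
\end{equation}
On $(r_0,\infty)$ the profiles are smooth and $P,V>0$. Moreover $V(r_0)=0$.
\end{lem}

\begin{proof}
Integrating the first equation of \eqref{cons} gives \eqref{mass}, and hence $P,V>0$ on $(r_0,\infty)$. There \eqref{mass} shows that $P$ is locally Lipschitz. The other two equations then show that $U'$ and $\Theta'$ are locally Lipschitz, and iterating gives smoothness.

If $r_0=0$, then $V(r_0)=U(0)=0$. If $r_0>0$, then $(\log m)'=d/(2V)$ and $m(r_0)=0$ force $V(r_0)=0$.
\end{proof}

\subsection{Isolated vacuum}
\begin{proof}[Proof of Theorem \ref{t:point}]
We work on $(0,1]$, where $P,w,D,U',\Theta,\Theta'$ are bounded and $0<V\le Cr$. Constants may depend on the solution.

Suppose first that $b=0$ and $\Theta(0)=0$. Set $Z=\frac{C_V}\kappa\int_0^rPV$. The third equation of \eqref{ode} gives $(r^{d-1}e^{-Z}\Theta')'\le Cr^{d-1}\Theta$. Hence $\Theta'\le C\sup_{[0,r]}\Theta$, and $\Theta=0$ on $[0,1]$ by Gronwall's lemma. The same equation then gives $D=dw$, so $w$ is a constant larger than $-\frac12$. The second equation reduces to $w(1+w)=0$. Thus $w=0$, and $P$ is a positive constant on $[0,1]$.

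We may therefore assume that $b>0$, or else that $\alpha=1$ and $\Theta(0)>0$. In the latter case choose $r_1\le1$ such that $\Theta>0$ on $[0,r_1]$; in the former take $r_1=1$. Eliminating $P'$ and $h'$ from the second equation of \eqref{ode}, we get
\begin{equation}\label{Deq}
\nu D'=-\frac DV\,H+P^{1-\alpha}\Big(R\Theta'+VU'+\frac U2\Big),
\end{equation}
where
\[
H=RP^{1-\alpha}\Theta-\alpha(\nu D-gw).
\]
Let $k>0$ be such that the last term of \eqref{Deq} is bounded in absolute value by $\nu k$. We claim that
\[
\widetilde D:=D+kr\ge0\qquad\text{on }(0,r_1].
\]

Suppose instead that $\inf_{(0,r_1]}\widetilde D=-\ell<0$. Then
\[
dw=d\,r^{-d}\int_0^rDs^{d-1}ds\ge-\ell-kr .
\]
Let $0<\sigma<\ell/2$, and consider a point where $\widetilde D\le-\ell+\sigma$. There $D\le-\ell/2$, and since $d\nu-g=b$,
\[
\nu D-gw\le\nu\sigma-\Big(\nu-\frac gd\Big)(\ell+kr)\le\nu\sigma-\frac{b\ell}d .
\]
So $H\ge RP^{1-\alpha}\Theta+\alpha b\ell/d-\alpha\nu\sigma$. In both of our cases, this is bounded below by a positive constant once $\sigma$ is fixed small enough. By \eqref{Deq}, $\widetilde D'\ge c/r$ at all such points, for some $c>0$.

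Start from one such point and let $r$ decrease. Then $\widetilde D$ stays below $-\ell+\sigma$, and so tends to $-\infty$. This contradicts the boundedness of $D$ and proves the claim.

The claim gives $w\ge-kr$, so $V\ge r/4$ for small $r$. There $(\log P)'=-D/V\le4k$, and hence $P(0)\ge e^{-4kr}P(r)>0$.
\end{proof}

\subsection{A virial identity}
We now turn to Theorem \ref{t:gap}. Implicit constants depend only on $d$. Set
\[
\delta=\sup_{r>r_0}|w|,\qquad M=\max_{r\ge r_0}|U|,\qquad\bar\Theta=\max_{r\ge r_0}\Theta .
\]
Since $w>-\frac12$ on $(r_0,\infty)$, in both cases $\delta\le1$ and $\delta R\le c_dC_V$. In case (i) we also have $\delta\le c_d$, and so $r_0=0$ by Lemma \ref{l:mass}.

For $r>r_0$ define
\[
\langle f\rangle=\frac1m\int_0^rfPs^{d-1}ds,\qquad y=1+2w,\qquad\bar P=\frac{d\,m}{r^d},\qquad F=\Pi+PVU .
\]
By \eqref{mass},
\[
\bar P=yP,\qquad PVU=\frac12\bar PrU,\qquad\frac{r\bar P'}{\bar P}=-\frac{2dw}y .
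\]

\begin{lem}\label{l:vir}
Let $B=r^{-d}\int_0^rhDs^{d-1}ds$. For $r>r_0$,
\begin{align}
F&=\frac{\bar P}d\Big\langle dR\Theta+\frac d2sU+U^2\Big\rangle-bB,\label{vir}\\
\nu hrw'&=\bar P\Big(\frac{R\Theta}y+\frac{rU}2\Big)-F-bhw,\label{weq}\\
\frac d2r&=\Big\langle\frac{d+1}2s+U\Big\rangle .\label{mean}
\end{align}
In particular $\langle s\rangle\ge r/2$.
\end{lem}

\begin{proof}
The second equation of \eqref{cons} gives
\[
(r^dF)'=r^{d-1}\Big(P\big(dR\Theta+\tfrac d2rU+U^2\big)-bhD\Big),
\]
which integrates to \eqref{vir}. Formula \eqref{weq} restates the definition of $\Pi$. By \eqref{mass}, $m\langle V\rangle=\frac d2\int_0^rm=\frac d2m(r-\langle s\rangle)$, which is \eqref{mean}. The last assertion follows from \eqref{mean}, $U\le s$ and $d\ge3$.
\end{proof}

The term $B$ matters only when $b>0$, hence only in case (i). To handle it, set
\[
\bar h=\bar P^\alpha,\qquad\omega=\int_0^w(1+2z)^{-\alpha}dz,\qquad\text{so that}\qquad hw'=\bar h\omega'.
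\]
Since the integrand is monotone, for small $\delta$ we have
\begin{equation}\label{omega}
0\le w-\omega\lesssim w^2,\qquad0\le\bar h\omega-hw\lesssim hw^2 .
\end{equation}
Also $|r\bar P'/\bar P|\le\frac12$, so
\begin{equation}\label{slow}
\bar P(s)\le(r/s)^{1/2}\bar P(r)\qquad\text{for }s\le r.
\end{equation}

\begin{lem}\label{l:B}
In case (i), $B=\bar h\omega+Q$, where $0\le Q\lesssim\delta hM/r$.
\end{lem}

\begin{proof}
Using $y^{1-\alpha}=1+2(1-\alpha)\omega$, we compute
\[
r^{d-1}hD-(r^d\bar h\omega)'=d\,r^{d-1}\bar h\Big(y^{-\alpha}w-\omega+\frac{2\alpha w\omega}y\Big)=d\,r^{d-1}\bar h\,\frac{w-\omega}y .
\]
Integrate, and use \eqref{omega}, \eqref{slow} and $w(s)^2\le\delta M/s$.
\end{proof}

\subsection{Estimates at the maxima}
We first bound the velocity by the temperature.

\begin{lem}\label{l:M}
We have $M^2\lesssim\delta R\bar\Theta$.
\end{lem}

\begin{proof}
Combining \eqref{vir} and \eqref{weq},
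\begin{equation}\label{key}
\frac d2rU-\Big\langle\frac d2sU+U^2\Big\rangle=dR\Big(\langle\Theta\rangle-\frac\Theta y\Big)+\frac d{\bar P}\big(\nu hrw'-b(B-hw)\big).
\end{equation}
Assume that $M>0$, and let $U(r_1)=\varsigma M$ with $\varsigma=\pm1$ and $r_1\ge r_0$.

\smallskip
\noindent\underline{The case $y(r_1)\ge\frac1{2d}$}.
Then $r_1>r_0$, and $rw'=-w$ at $r_1$. We check that $\nu hw+b(B-hw)$ has the sign of $w$ at $r_1$. This is clear if $b=0$. If $b>0$, then \eqref{omega} and Lemma \ref{l:B} give $0\le B-hw\lesssim\delta h|w|$ at $r_1$, and we conclude because $b\le d\nu$ and $\delta$ is small.

So $\varsigma$ times the right side of \eqref{key} is at most $2d^2R\bar\Theta$. By \eqref{mean}, $\varsigma$ times the left side equals
\[
\Big\langle\frac12Ms+(M-\varsigma U)\Big(\frac d2s+U\Big)\Big\rangle\ge\frac12M\langle s\rangle\ge\frac14Mr_1 .
\]
Since $M\le\delta r_1$, the lemma follows in this case.

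\smallskip
\noindent\underline{The case $y(r_1)<\frac1{2d}$}.
This occurs only in (ii), so $b=0$, and it implies $\delta\ge\frac14$. As $y\to1$ at infinity, there is a first $r>r_1$ with $y(r)=\frac1{2d}$, and $w'(r)\ge0$.

Since $w\ge-\frac12$, we have $\frac d2sU+U^2\ge-\frac{d-1}4s^2$. Also $-\frac d2rU(r)=(\frac d4-\frac18)r^2$. Thus \eqref{key} at $r$ gives
\[
2d^2R\bar\Theta\ge\Big(\frac d4-\frac18-\frac{d-1}4\Big)r^2=\frac{r^2}8 .
\]
Since $M\le r_1/2\le r/2$, the lemma follows.
\end{proof}

Next we bound the work of the stress from one side.

\begin{lem}\label{l:work}
For $r>r_0$, we have $\Pi U\ge-C\delta R\bar\Theta\,r\bar P$.
\end{lem}

\begin{proof}
Let $N(r)=R\bar\Theta+rM$. By Lemma \ref{l:M}, $N|U|\le\delta rR\bar\Theta+rM^2\lesssim\delta rR\bar\Theta$. Also $|F-\Pi|\le\bar PN$. So it suffices to prove that
\[
F\ge-C\bar PN\ \text{ where }w>0,\qquad F\le C\bar PN\ \text{ where }w<0 .
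\]
If $b=0$, this follows at once from \eqref{vir}.

Let $b>0$. By Theorem \ref{t:point}, $P(0)>0$. Hence $y=\bar P/P\to1$, so $w$, $\omega$ and $Q$ tend to $0$ as $r\to0$. By \eqref{vir}, $F(0^+)=RP(0)\Theta(0)$. We will use the second equation of \eqref{cons} in the form
\begin{equation}\label{Feq}
F'=g\bar h\omega'-(d-1)PU^2/r .
\end{equation}

\noindent\underline{Points where $w>0$}.
We have $\omega\bar h'\le0$ everywhere, so $(F-g\bar h\omega)'\ge-(d-1)PU^2/r$. Integrating from $0$ and using \eqref{slow}, at a point where $w>0$ we get
\[
F\ge F-g\bar h\omega\ge-C\delta M\int_0^r\bar P\,ds\ge-C\bar PrM .
\]

\noindent\underline{Points where $w<0$}.
By \eqref{vir} and Lemma \ref{l:B},
\begin{equation}\label{Fup}
F\le C\bar PN-b\bar h\omega .
\end{equation}
Let $w(r)<0$, and let $r_2\in[0,r)$ be the last zero of $w$ before $r$, with $w(0)=0$. The functions $\bar P$, $\bar h$ and $N$ are nondecreasing on $[r_2,r]$. Let $r_3\in(r_2,r]$ minimize $w$, and hence $\omega$, on this interval. Then
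\[
\int_{r_2}^{r_3}\bar h\omega'\,ds=\bar h(r_3)\omega(r_3)-\int_{r_2}^{r_3}\omega\bar h'\,ds\le\omega(r_3)\bar h(r_2)\le0 .
\]
So \eqref{Feq}, and \eqref{Fup} at $r_2$, give $F(r_3)\le F(r_2)\le C\bar P(r_3)N(r)$.

Since $w'(r_3)\le0$, \eqref{omega} and \eqref{weq} give at $r_3$
\[
b\bar h|\omega|\le bh|w|\le F+\tfrac12\bar Pr_3|U|\le C\bar P(r_3)N(r).
\]
As $\alpha\le1$, we deduce that
\[
b|\omega(r)|\le b|\omega(r_3)|\le C\bar P(r_3)^{1-\alpha}N(r)\le C\bar P(r)^{1-\alpha}N(r).
\]
Inserting this in \eqref{Fup} completes the proof.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{t:gap}]
Integrate the third equation of \eqref{cons} from $0$ to $r>r_0$, and divide by $m$. With \eqref{mass} and Lemmas \ref{l:M} and \ref{l:work}, this gives
\begin{align*}
\frac{d\kappa}{r\bar P}\,\Theta'&=\frac d2e-\Big(\frac d2-1\Big)\langle e\rangle+\frac{d\,\Pi U}{r\bar P}\\
&\ge\frac d2C_V(\Theta-\bar\Theta)+(C_V-C\delta R)\bar\Theta .
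\end{align*}
For $c_d$ small, $C\delta R\le C_V/2$. If $\bar\Theta>0$, then $\Theta$ is strictly increasing just to the right of a point where it equals $\bar\Theta$, which is impossible.

So $\bar\Theta=0$, and $M=0$ by Lemma \ref{l:M}. Then $V(r_0)=0$ forces $r_0=0$, and the first equation of \eqref{ode} shows that $P$ is constant.
\end{proof}

\end{document}
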